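# Exact Turán theorems in random graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a transference principle for exact Turán theorems. Let $F$ be a graph or hypergraph that is degree-stable with respect to a pattern with a unique optimal weighting. We determine the threshold above which every largest $F$-free subgraph of the random hypergraph has the same structure as in the complete hypergraph. Whenever the threshold contains a logarithmic factor, we also find the sharp constant. In particular, we determine the threshold for Simonovits's theorem in $G(n,p)$ for every edge-critical graph. The main tool is a new theorem showing that near-maximum cuts have subexponentially many restrictions to any fixed vertex set. It also proves, in full, the DeMarco–Kahn conjecture on neighbourhoods in maximum cuts.

## 1. Introduction

Conlon and Gowers [CG] and Schacht [Sch] showed that asymptotic Turán theorems transfer to random hypergraphs. The same is true of stability theorems [CG, Sam]. No comparable principle was known for *exact* theorems. The question goes back to Babai, Simonovits and Spencer [BSS] and was advanced by Brightwell, Panagiotou and Steger [BPS]. The best previous results are these.

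* DeMarco and Kahn [DK1, DK2] found the order of the threshold for Turán's theorem in $G(n,p)$. They conjectured the answer for all edge-critical graphs [DK2, Conjecture 13.1].
* Hoshen and Samotij [HS] and Hoshen, Samotij and Zhukovskii [HSZ] found the sharp threshold for edge-critical graphs that are strictly 2-balanced. The general case is posed as an open problem in [HSZ].
* For hypergraphs, individual cases were known. These are the order of the threshold for $F_5=\{123,124,345\}$ [BBHL, ABL], the upper bound $O(\log n/n)$ for $T_4=\{1234,1235,4567\}$ [GLQSY], and Hoshen's sharp threshold for the Fano plane [H].

### 1.1. The transference theorem

We identify a $k$-graph with its edge set. Throughout, $G=G^{(k)}(n,p)$ has vertex set $V=[n]$, and
$$n_1=\tbinom{n-1}{k-1},\qquad D=pn_1,\qquad N=p\tbinom nk=nD/k .$$

A *type* is a multiset of colours from $[r]$, where $r\ge2$. For a probability vector $y$ on $[r]$, let $y(\alpha)$ be the probability that $|\alpha|$ independent $y$-distributed colours form the type $\alpha$. A *pattern* is a set $P$ of types of size $k$ such that $\lambda(y)=\sum_{\alpha\in P}y(\alpha)$ has a unique maximiser $x$, and all $x_i>0$. Put $\pi=\lambda(x)$.

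For a colouring $\sigma:V\to[r]$, let $E_\sigma$ consist of the $k$-sets whose type lies in $P$. A $k$-graph is *$P$-colourable* if it lies in some $E_\sigma$.

A $k$-graph $F$ is *degree-stable* for $P$ if it is not $P$-colourable and there is $\varepsilon_0>0$ with the following property: for large $n$, every $F$-free $k$-graph on $n$ vertices with minimum degree at least $(\pi-\varepsilon_0)n_1$ is $P$-colourable. Examples include all nonbipartite edge-critical graphs [ES], expansions of edge-critical graphs of chromatic number greater than $k$, the Fano plane, $F_5$ and $T_4$. See [LMR] and [HLZ, Table 1]. We assume that $F$ has no isolated vertices.

The threshold is given by three parameters $\rho,\ell,\kappa$. The first is
$$\rho=\frac1{m_k(F)}=\min\Big\{\frac{v(F')-k}{|F'|-1}:F'\subseteq F,\ |F'|\ge2\Big\}.$$

For a type $\alpha\notin P$ of size $k$, a *configuration of type $\alpha$* consists of an ordered edge $f\in F$ and a colouring $\psi$ of $V(F)$. We require that $f$ has type $\alpha$, with its colours in nondecreasing order, and that all other edges have types in $P$. For $J\subseteq F\setminus\{f\}$ put
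$$\varphi(J)=|V(J)\setminus f|-\rho|J|\ \ge 0 .$$
A *block* is a minimal nonempty $J$ with $\varphi(J)=0$. The *order* of the configuration is the least size of a block, or $\infty$ if there is none. Let $\ell(\alpha)$ be the largest order of a configuration of type $\alpha$, and put $\ell=\min_{\alpha\notin P}\ell(\alpha)$.

The *shape* of a block $J$ is its isomorphism class as a coloured $k$-graph rooted at the ordered set $f$. Its *weight* is $\prod_{u\in V(J)\setminus f}x_{\psi(u)}$, divided by the number of colour-preserving automorphisms that fix the roots. Suppose $\ell(\alpha)=\ell<\infty$. A *transversal for $\alpha$* is a set of $\ell$-edge shapes that contains the shape of some block of each configuration of type $\alpha$ and order $\ell$. Let $\kappa$ be the least total weight of a transversal, over all such $\alpha$.

**Theorem 1.** *Let $F$ be degree-stable for a pattern $P$.*

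*(i) Suppose $\ell<\infty$, fix $\varepsilon>0$, and put*
$$p_*=\Big(\frac{k-\rho}{\kappa}\Big)^{1/\ell}n^{-\rho}(\log n)^{1/\ell}.$$
*If $p\ge(1+\varepsilon)p_*$, then with high probability (whp) every largest $F$-free subgraph of $G$ is $P$-colourable. If $n^{1-k}\ll p\le(1-\varepsilon)p_*$, then whp none is.*

*(ii) If $\ell=\infty$, the same conclusions hold for $p\ge Cn^{-\rho}$ and for $n^{1-k}\ll p\le cn^{-\rho}$ respectively, with suitable constants $C,c>0$.*

This contains the threshold results listed above. The following cases are new.

* **All edge-critical graphs $H$.** Here $\ell+1$ is the maximum, over critical edges $f$, of the least size of a subgraph that contains $f$ and attains $m_2(H)$. Conjecture 13.1 of [DK2] holds exactly when $\ell<\infty$ (Section 7). It fails, for example, for a triangle and a $K_{4,4}$ sharing one vertex, whose threshold is $\Theta(n^{-2/5})$.
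* **$F_5$.** Here $\rho=1$, $\ell=2$ and $\kappa=1/9$. The sharp threshold is $3\sqrt{2\log n}/n$.
* **$T_4$.** Here $\rho=1$, and configurations with $f=4567$ have no block. The threshold is $\Theta(1/n)$.

In case (ii) we determine the order of the threshold but do not prove that it is sharp.

### 1.2. Near-optimal colourings

Let $b(G)=\max_\sigma|G\cap E_\sigma|$. The *deficit* of $\sigma$ is $\operatorname{def}(\sigma)=b(G)-|G\cap E_\sigma|$. Changing one edge of $G$ changes each deficit by at most one.

The central difficulty in this subject is that an optimal colouring depends on $G$, while a union bound over all $r^n$ colourings is too expensive. The next theorem overcomes this.

**Theorem 2.** *For every pattern $P$ and all $A,\delta,\varepsilon_1>0$ there are $D_0,m_0$ with the following property. If $D\ge D_0$, $p\le1-\varepsilon_1$, and $S\subseteq V$ has size $m\ge m_0$, then*
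$$\Pr\Big(\big|\{\sigma|_S:\operatorname{def}(\sigma)\le Am\}\big|>e^{\delta m}\Big)\le e^{-Am}.$$

**Theorem 3.** *For all $r\ge 2$ and $\varepsilon>0$ there is $C$ such that, if $p\ge C\log n/n$, then whp every maximum $r$-cut of $G(n,p)$ divides every vertex neighbourhood into parts of size $(1/r\pm\varepsilon)np$.*

Theorem 3 proves [DK2, Conjecture 13.2]. It was previously known for $p\gg\log^2n/n$ [HSZ].

### 1.3. Tools and credits

We use the Chernoff, Bernstein and Janson inequalities, and two results stated in Section 5. We also use Talagrand's minoration for Bernoulli processes (see [BL, Section 2]):

> There is an absolute constant $L_0$ such that, if $t_1,\dots,t_M\in[-1,1]^d$ are at pairwise Euclidean distance at least $a$, and $\xi$ is uniform on $\{\pm1\}^d$, then $\mathbb E\max_i\langle\xi,t_i\rangle\ge L_0^{-1}\min\{a\sqrt{\log M},a^2\}$.

Studying maximum cuts by adding random edges comes from [BPS, DK2, HSZ]. Related perturbation arguments for Gaussian fields appear in [DEZ]. The division into high and low degrees in Section 6 follows [DK2, HS], and thinning by a factor $\log n$ is used in [HS].

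All constants may depend on $F$ and $P$, and $n$ is always large. In Sections 3 and 4 we assume $p\le1-\varepsilon_1$, and constants may also depend on $\varepsilon_1$.

## 2. Balance and rigidity

Call $\sigma$ *$\eta$-balanced* if each colour $i$ is used $(x_i\pm\eta)n$ times. Let $P_i$ be the set of types $\alpha$ of size $k-1$ with $\alpha+i\in P$. Let $L_i^\sigma$ consist of the $(k-1)$-sets whose $\sigma$-type lies in $P_i$.

We have $\partial_i\lambda(y)=k\,y(P_i)$, so the Lagrange condition gives $x(P_i)=\pi$ for all $i$. Thus, if $\sigma$ is $\eta$-balanced, every vertex has degree $(\pi+O(\eta)+o(1))n_1$ in $E_\sigma$.

**Lemma 2.1.** *(a) For each $\eta>0$ there is $c>0$ such that, if $D$ is large, then with probability at least $1-e^{-cN}$ every colouring of deficit at most $cN$ is $\eta$-balanced. If $D\to\infty$, then whp $b(G)=(\pi+o(1))N$.*

*(b) If $D\ge n^{\Omega(1)}$, then with probability at least $1-e^{-n}$ we have $b(G)=(\pi\pm n^{-\Omega(1)})N$, and every colouring of deficit at most $\log^2n$ is $n^{-\Omega(1)}$-balanced.*

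*Proof.* Let $t\le1$. With probability at least $1-2r^ne^{-t^2N/3}$, every $\sigma$ satisfies $|G\cap E_\sigma|=(\lambda(y)\pm t+O(1/n))N$, where $y$ is its vector of colour frequencies. Part (a) follows by compactness. For (b), take $t=D^{-1/3}$ and use Łojasiewicz's inequality: $\pi-\lambda(y)\ge c\|y-x\|^{C}$ for some $c,C>0$. ∎

Let $d_u(\sigma,\sigma')$ be the degree of $u$ in $E_\sigma\triangle E_{\sigma'}$, divided by $n_1$.

**Lemma 2.2.** *There is $\delta_0>0$ with the following property. Let $\sigma,\sigma'$ be $\delta_0$-balanced, and let $U=\{u:d_u(\sigma,\sigma')<\delta_0\}$. Then $\sigma'=g\circ\sigma$ on $U$ for some permutation $g$ of $[r]$. If $|U|\ge(1-\delta_0)n$, then $g$ preserves $P$.*

*Proof.* The sets $P_i$ are distinct. Indeed, $P_i=P_j$ would allow weight to move from $i$ to $j$ without changing $\lambda$. Hence the $L_i^\sigma$ differ pairwise in at least $cn_1$ sets, for a constant $c=c(P)$, and so do the $L_i^{\sigma'}$. If $\delta_0<c/3$, the triangle inequality shows that two vertices of $U$ have the same $\sigma$-colour exactly when they have the same $\sigma'$-colour. This gives $g$.

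If $g$ does not preserve $P$, then all $k$-subsets of $U$ of some $\sigma$-type lie in $E_\sigma\triangle E_{\sigma'}$. When $|U|\ge(1-\delta_0)n$ and $\delta_0$ is small, this contradicts the definition of $U$. ∎

## 3. Proof of Theorem 2

We add random edges at $S$ in rounds of rapidly increasing size. If there are many restrictions, then in each round the optimum is likely to grow unusually fast. Viewed backwards in time, each such gain is exponentially unlikely, and these probabilities multiply.

**Setup.** Assume $A\ge1$. Choose $\gamma>0$ such that $r!\sum_{i\le\gamma m}\binom mir^i\le e^{\delta m/2}$ for large $m$. Put
$$a=\gamma\delta_0,\qquad\theta=\min\{1,\sqrt{a\delta/3}/(8L_0)\},\qquad s=\lceil60A/\theta^2\rceil .$$
Choose constants $K_1<\dots<K_s$, with $K_1$ large, such that
$$\theta\sqrt{K_j}\ge3+A+3\sum_{i<j}K_i.\tag{3.1}$$
Then choose $\eta$ small compared with $1/K_s$ and $\delta_0$. Finally choose $D_0$ and $m_0$ large.

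Let $\mathcal E$ be the event that the colourings of deficit at most $Am$ are all $\eta$-balanced and have more than $e^{\delta m}$ restrictions to $S$. Since $m\le n=kN/D$, Lemma 2.1 reduces the theorem to showing $\Pr(\mathcal E)\le e^{-2Am}$.

Put $\operatorname{dist}(\sigma,\sigma')=m^{-1}\sum_{u\in S}d_u(\sigma,\sigma')$. By Lemma 2.2, the $\eta$-balanced colourings at distance less than $a$ from a given one have at most $e^{\delta m/2}$ restrictions to $S$. So on $\mathcal E$ we can greedily choose a family $\Sigma$ of colourings of deficit at most $Am$, at pairwise distance at least $a$, with $e^{\delta m/2}\le|\Sigma|\le r^m$.

Let $w_e=|e\cap S|$ and $p_j(e)=p+(K_1+\dots+K_j)w_e/n_1$. Give the $k$-sets independent uniform labels in $[0,1]$. Let $G_j$ consist of the sets $e$ with label at most $p_j(e)$, so that $G_0=G$. Put $R_j=G_j\setminus G_{j-1}$. Let $\mathcal C_j$ be the event that
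$$|R_j|\le3K_jm\qquad\text{and}\qquad b(G_j)-b(G_{j-1})\ge\pi K_jm+\theta\sqrt{K_j}\,m .$$

**Step 1: the forward estimate.** Fix $j$ and write $K=K_j$. Given $G_0,\dots,G_{j-1}$, each $e\notin G_{j-1}$ lies in $R_j$ independently, with probability
$$a_e=\frac{Kw_e}{n_1(1-p_{j-1}(e))}=O(1/n).$$
Call $G_{j-1}$ *smooth* if
$$\Big|\sum_{e\in\mathcal A\setminus G_{j-1}}a_e-\frac K{n_1}\sum_{e\in\mathcal A}w_e\Big|\le m$$
whenever $\mathcal A$ is $\binom Vk$, some $E_\sigma$, or some $E_\sigma\triangle E_{\sigma'}$. The second term is the mean of the first. By Bernstein's inequality, smoothness fails with probability at most $6r^{2n}e^{-\Omega(mn)}\le e^{-3Am}$.

Suppose $\mathcal E,\mathcal C_1,\dots,\mathcal C_{j-1}$ hold and $G_{j-1}$ is smooth. Generate $R_j$ in two stages. First choose $R^+$ with probabilities $2a_e$. Then keep $e\in R^+$ when an independent sign $\xi_e$ equals $1$. With probability at least $0.9$, all of the following hold.

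* $|R^+|\le3Km$.
* $|R^+\cap(E_\sigma\triangle E_{\sigma'})|\ge aKm$ for all distinct $\sigma,\sigma'\in\Sigma$. Each of the at most $r^{2m}$ pairs fails with probability $e^{-\Omega(aKm)}$.
* At least half of the $\sigma\in\Sigma$ satisfy $|R^+\cap E_\sigma|\ge2\pi Km-6m$. Each of these variables has mean at least $2\pi Km-4m$ and variance at most $3Km$, so the inequalities of Chebyshev and Markov apply.

Fix such an $R^+$. Let $Z$ be the maximum of $\sum_{e\in R^+\cap E_\sigma}\xi_e$ over the colourings in the last item. Talagrand's minoration gives
$$\mathbb EZ\ge L_0^{-1}\min\{\sqrt{aKm}\sqrt{\delta m/3},\,aKm\}\ge8\theta\sqrt K\,m .$$
The Efron–Stein inequality gives $\operatorname{Var}Z\le3Km$. So $Z\ge4\theta\sqrt K\,m$ with probability at least $0.9$. In that case some $\sigma\in\Sigma$ satisfies
$$|R_j\cap E_\sigma|\ge\pi Km-3m+2\theta\sqrt K\,m .$$
Its deficit in $G_{j-1}$ is at most $(A+3\sum_{i<j}K_i)m$, so (3.1) gives $\mathcal C_j$.

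Thus $\mathcal C_j$ has conditional probability at least $1/2$. By induction,
$$\Pr(\mathcal E)\le2^s\big(\Pr(\mathcal C_1\cap\dots\cap\mathcal C_s)+e^{-3Am}\big).\tag{3.2}$$

**Step 2: degrees in one optimal colouring.** Call a $k$-graph $\Gamma$ *regular* if some optimal colouring $\sigma$ of $\Gamma$ satisfies
$$\sum_{e\in\Gamma\cap E_\sigma}w_e\le(\pi+1/K_s)mD.$$
We claim that each $G_j$ is regular with probability at least $1-e^{-3Am}$.

First consider $G$. Put $\zeta=1/(4K_s)$ and choose an optimal $\sigma$ uniformly at random. Call a vertex *heavy* if its degree in $G\cap E_\sigma$ exceeds $(\pi+\zeta)D$.

For any fixed $\nu>0$, there are fewer than $\nu n$ heavy vertices except with probability $e^{-\Omega(N)}$. This follows from Lemma 2.1 and a Chernoff bound for each $\eta$-balanced colouring and each set of $\lceil\nu n\rceil$ vertices. The law of the heavy set is invariant under permutations of $V$. So the probability that it has size below $\nu n$ but contains at least $\zeta m$ vertices of $S$ is at most $2^m\nu^{\zeta m}$. Finally, except with probability $2^me^{-\Omega(mD)}$, every set of at most $\zeta m$ vertices of $S$ has total degree at most $2\zeta mD$.

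Taking $\nu$ small and then $D_0$ large, we see that $G$ is irregular with probability at most $e^{-(6A+1)m}$. The likelihood ratio of $G_j$ to $G$ has second moment
$$\prod_e\Big(1+\frac{(p_j(e)-p)^2}{p(1-p)}\Big)=e^{O(m/D)}\le e^m .$$
The claim follows by Cauchy–Schwarz.

**Step 3: the backward estimate.** Condition on $G_j,\dots,G_s$, and suppose that $\sigma$ witnesses the regularity of $G_j$. Each $e\in G_j$ lies in $R_j$ independently, with probability at most $K_jw_e/D$. We have $b(G_j)-b(G_{j-1})\le|R_j\cap E_\sigma|$, and the right side has mean at most $\pi K_jm+m$. By Bernstein's inequality, $\mathcal C_j$ has conditional probability at most $e^{-\theta^2m/20}$.

The events $\mathcal C_{j+1},\dots,\mathcal C_s$ are determined by $G_j,\dots,G_s$. Hence
$$\Pr(\mathcal C_1\cap\dots\cap\mathcal C_s)\le e^{-s\theta^2m/20}+se^{-3Am}\le(s+1)e^{-3Am}.$$
Together with (3.2), this proves the theorem. ∎

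## 4. Near-optimal colourings behave like fixed colourings

Call $G$ *$(m,A,\delta)$-tame* if the following holds for every $L\le m$ and every $\tau\in[r]^L$. For independent uniform vertices $u_1,\dots,u_L$,
$$\Pr_u\big(\exists\sigma:\ \operatorname{def}(\sigma)\le Am,\ \sigma(u_i)=\tau_i\ \forall i\big)\le e^{\delta m}\prod_ix_{\tau_i}.$$

**Lemma 4.1.** *For all $A,\delta>0$ there is $c>0$ such that, if $D$ and $m$ are large and $m\le cN$, then $G$ is $(m,A,\delta)$-tame with probability at least $1-e^{-Am}$.*

*Proof.* We use the ghost-sample argument of Vapnik and Chervonenkis. Choose a large integer $B$, a small $\eta$, and a large $A'$. Sample $Bm$ independent uniform vertices. Let $Z$ be the number of colour sequences induced on the sample by colourings of deficit at most $Am$.

We have $\Pr(Z>e^{\delta m/2})\le e^{-2A'm}$. This is trivial if $r^n\le e^{\delta m/2}$. Otherwise, apply Theorem 2 to a set of size $\min\{n,Bm\}=\Theta(m)$ containing the sample.

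By Markov's inequality and Lemma 2.1, with probability at least $1-e^{-Am}$ two things hold. First, $\Pr_u(Z>e^{\delta m/2})\le e^{-A'm}$. Second, all colourings of deficit at most $Am$ are $\eta$-balanced. Fix such a $G$.

Call an induced sequence *typical* if each colour $i$ has frequency at most $x_i+2\eta+1/B$. If some $\sigma$ realises $\tau$ on the first $L$ vertices, then with conditional probability at least $1/2$ it induces a typical sequence. After a uniformly random permutation of the sample, a given typical sequence begins with $\tau$ with probability at most
$$\prod_{i\le L}\frac{x_{\tau_i}+2\eta+1/B}{1-1/B}\le e^{\delta m/4}\prod_ix_{\tau_i}.$$
So $\tau$ is realised with probability at most $2e^{3\delta m/4}\prod_ix_{\tau_i}+2e^{-A'm}$, which suffices. ∎

Fix a constant $h$. Let $H$ be a nonempty $k$-graph with at most $h$ vertices and at most $h$ edges. Suppose some vertices are roots, and no other vertex is isolated. Fix an injection of the roots into $V$. The resulting *bundle* is the set of copies of $H$, regarded as edge sets, obtained by extending this injection.

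A bundle also carries a set $\mathcal S$ of colourings of the non-root vertices, closed under automorphisms that fix the roots. A copy $K$ is *$\sigma$-proper* if $\sigma$ induces a colouring from $\mathcal S$ on it. Write $x(K)$ for the probability of $\mathcal S$ under independent $x$-distributed colours.

Let $\mathcal K$ be a disjoint union of bundles, with weights $w_K\ge0$ that are constant on each bundle. If $G$ is $(m,A,\delta)$-tame and $hj\le m$, then
$$\sum_{K_1,\dots,K_j\in\mathcal K}\ \prod_iw_{K_i}\cdot\mathbf 1\{\exists\sigma:\operatorname{def}(\sigma)\le Am,\text{ all }K_i\text{ are }\sigma\text{-proper}\}\le e^{2\delta m}\Big(\sum_Kw_Kx(K)\Big)^j.\tag{4.1}$$
To see this, fix the bundle of each $K_i$ and sum the tameness bound over the allowed colourings. Requiring distinct vertices within each copy costs a factor $(1+O(1/n))^j$.

### 4.1. Neighbourhoods

Let $G(v)$ be the link of $v$. Let $d^\sigma_\alpha(v)$ count its members of $\sigma$-type $\alpha$, and put
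$$\operatorname{disc}_\sigma(v)=\sum_{|\alpha|=k-1}|d_\alpha^\sigma(v)-x(\alpha)D|.$$

**Lemma 4.2.** *For all $A,\varepsilon>0$ there are $C,c>0$ such that, if $D\ge C\log n$, the following holds whp. For every nonempty $X\subseteq V$ with $|X|\le cn$ and every $\sigma$ with $\operatorname{def}(\sigma)\le A|X|D$,*
$$\sum_{v\in X}\operatorname{disc}_\sigma(v)\le\varepsilon|X|D .$$

*Proof.* Assume $\varepsilon<1$. Whp all degrees are $(1\pm\varepsilon/4)D$. Suppose the conclusion fails for $X$ and $\sigma$. Let $\mathcal T_v$ be the set of over-represented types at $v$. Put $\mu=|X|D$ and $\mu_*=D\sum_{v\in X}x(\mathcal T_v)$.

There are at least $\mu_*+\varepsilon\mu/4$ pairs $(v,e)$ with $e\in G$, $v\in e\cap X$, and the type of $e\setminus\{v\}$ in $\mathcal T_v$. Put $j=\lfloor\varepsilon\mu/(8k)\rfloor$. Then there are at least $(\mu_*+\varepsilon\mu/8)^j$ sequences of $j$ such pairs with distinct edges.

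Now fix $X$ and the sets $\mathcal T_v$. The $k$-sets through $v$ form a bundle. Adding $j$ edges changes deficits by at most $j$. Apply Lemma 4.1 and (4.1) with $m=\lceil\mu\rceil$, small $\delta$ and large $A'$. The expected number of sequences as above that work for some $\sigma$ of deficit at most $A\mu$ is at most $e^{2\delta m}\mu_*^j+e^{-A'm}\mu^j$.

By Markov's inequality, the failure probability is at most
$$e^{2\delta m}(1+\varepsilon/8)^{-j}+e^{-A'm}(8/\varepsilon)^j\le e^{-c'|X|D}.$$
For $|X|=t$ there are $n^te^{O(t)}$ choices of $X$ and $(\mathcal T_v)$. A union bound finishes the proof. ∎

*Proof of Theorem 3.* If $p\le1-\varepsilon/3$, apply Lemma 4.2 with $|X|=1$ to the pattern of all pairs of distinct colours. Otherwise, whp every vertex has at most $(\varepsilon/3+o(1))n$ non-neighbours, and Lemma 2.1 suffices. ∎

### 4.2. Janson's inequality for all near-optimal colourings

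**Lemma 4.3.** *For all $h,\varepsilon>0$ there are $\delta,c>0$ such that the following holds for large $D$. Write $G=G_1\cup G_2$ as a union of independent binomial $k$-graphs, where $G_1$ has density $p_1=\min\{p,\delta\}$. Let $\mathcal K$ be a disjoint union of bundles. Select each $K\in\mathcal K$ independently with probability $s$, and call it* present *if it is selected and lies in $G_1$. Put*
$$w_K=sp_1^{|K|},\qquad\mu=\sum_Kw_K,\qquad\mu_*=\sum_Kw_Kx(K).$$
*Let $\Delta$ be the expected number of ordered pairs of distinct present members of $\mathcal K$ that share an edge. Suppose $1/c\le\mu\le cN$ and $\Delta\le\delta\mu$.*

*Then, with probability at least $1-e^{-\mu_*+\varepsilon\mu}$, for every $\sigma$ with $\operatorname{def}(\sigma)\le\mu$ and every set $M$ of at most $\delta\mu$ edges, some present $\sigma$-proper copy avoids $M$.*

*Proof.* Suppose $(\sigma,M)$ violates the conclusion. Take a maximal family $\mathcal W$ of edge-disjoint present copies. At most $\delta\mu$ of them are $\sigma$-proper. There are $j$ edge-disjoint present copies with probability at most $\mu^j/j!$. So, at a cost of $e^{-8\mu}$, we may assume $|\mathcal W|\le8\mu$.

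Fix $\mathcal W$, with union $W$. Deleting $W$ from $G_1$ leaves no present copy, and leaves $\sigma$ with deficit at most $(8h+1)\mu$. Neither fact depends on whether the members of $\mathcal W$ are selected.

Let $\mathcal N$ be the event that no copy is present. Let $\mathcal I_{\mathcal W}$ be the event that some colouring of deficit at most $(8h+1)\mu$ makes all but at most $\delta\mu$ members of $\mathcal W$ improper. Comparing probabilities before and after the deletion, we bound the failure probability by
$$e^{-8\mu}+(1-p_1)^{-8h\mu}\ \mathbb E\Big[\mathbf 1_{\mathcal N}\sum_{|\mathcal W|\le8\mu}\mathbf 1_{\mathcal I_{\mathcal W}}\prod_{K\in\mathcal W}w_K\Big].$$

The inner sum is always at most $e^\mu$. Put $m=\lceil8h\mu\rceil$, and suppose $G$ is $(m,2,\delta)$-tame. Apply (4.1) to the complementary sets of colourings. The inner sum is then at most
$$\sum_{i\le\delta\mu}\frac{\mu^i}{i!}\ \sum_je^{2\delta m}\frac{(\mu-\mu_*)^j}{j!}\le(e/\delta)^{\delta\mu}e^{2\delta m}e^{\mu-\mu_*}.$$
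Janson's inequality gives $\Pr(\mathcal N)\le e^{-\mu+\Delta}$, and tameness fails with probability at most $e^{-2m}$. The lemma follows for small $\delta$. ∎

We mostly need a cruder form. Fix a set of roots in $F$, a subgraph $F_1\subseteq F$ covering all non-root vertices, and a colouring $\psi$ of those vertices. A *seed* is an injection of the roots into $V$.

Given seeds $Y,Y'$, extend them independently and uniformly to injections of $V(F)$. Let $K,K'$ be the two images of $F_1$, and put
$$w(Y,Y')=\mathbb E\big[p^{-|K\cap K'|}\mathbf 1\{K\cap K'\ne\emptyset\}\big].$$
For a nonempty set $\mathcal Y$ of seeds, let $w(\mathcal Y)$ be the average of $w(Y,Y')$ over $\mathcal Y^2$. Say that $(\sigma,M)$ *stops* $\mathcal Y$ if no seed in $\mathcal Y$ has an extension that maps $F_1$ into $G\setminus M$ and maps each non-root vertex $u$ to a vertex of colour $\psi(u)$.

**Lemma 4.4.** *There is $C_0$ such that the following holds for large $D$ and $m$. Fix $\mathcal Y$ with $w(\mathcal Y)\le1/(C_0m)$, and a set $W$ of at most $m$ $k$-sets. Then*
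$$\Pr\big(W\subseteq G,\text{ and some }(\sigma,M)\text{ with }\operatorname{def}(\sigma),|M|\le m\text{ stops }\mathcal Y\big)\le p^{|W|}e^{-m}.$$

*Proof.* Conditioned on $W\subseteq G$, the graph $G$ is distributed as $G\cup W$. So it suffices to bound by $e^{-m}$ the unconditional probability, with deficit at most $2m$.

If $F_1$ is empty, nothing stops $\mathcal Y$. Otherwise let $\mathcal K$ have one bundle for each seed. Then $x(K)\ge\xi:=(\min_ix_i)^{v(F)}$. Take $\delta$ from Lemma 4.3 with $\varepsilon=\xi/2$, and choose $s$ so that $\mu=2m/(\xi\delta)$. For large $C_0$, the hypotheses of that lemma hold:

* The diagonal terms give $w(\mathcal Y)\ge p^{-|F_1|}/|\mathcal K|$. Since $p_1\ge\delta p$, this gives $s\le1$.
* We have $\Delta\le\delta^{-|F|}\mu^2w(\mathcal Y)\le\delta\mu$.
* Two independent identically distributed $k$-sets coincide with probability at least $1/\binom nk$. Hence $w(\mathcal Y)\ge1/N$, and so $\mu\le cN$.

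The failure probability is at most $e^{-\xi\mu/2}\le e^{-m}$. ∎

To bound $w(\mathcal Y)$ we use the deletion lemma of Rödl and Ruciński [RR].

**Lemma 4.5.** *Let $\Psi=\sum_Iw_I\mathbf 1\{I\subseteq G\}$, where $w_I\ge0$ and each $I$ is a nonempty set of at most $h$ edges. For $Z>1$ and $j\ge1$, with probability at least $1-Z^{-j}$ one can delete at most $hj$ edges so that the remaining sum is at most $Z\,\mathbb E\Psi$.*

*Proof.* Otherwise the sum of $w_{I_1}\cdots w_{I_j}$ over sequences of disjoint $I_i\subseteq G$ exceeds $(Z\,\mathbb E\Psi)^j$. This sum has mean at most $(\mathbb E\Psi)^j$. ∎

## 5. Consequences of degree-stability

From now on $F$ is degree-stable, $\varepsilon_0$ is sufficiently small, and $T=pn^\rho$. The definition of $\rho$ gives, for nonempty $J\subseteq F$,
$$n^{|V(J)|}p^{|J|}\ge n^kp\,T^{|J|-1}.\tag{5.1}$$

We have $\rho<k-1$. Otherwise $F$ would have no Berge cycle and could be $P$-coloured edge by edge. Thus $D\ge n^{\Omega(1)}$ whenever $T=\Omega(1)$.

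Distinct blocks $J,J'$ of a configuration share no vertex outside $f$. Indeed, $\varphi$ is nonnegative and submodular, so $\varphi(J\cap J')=0$. Minimality gives $J\cap J'=\emptyset$. Then $0\le\varphi(J\cup J')=-|(V(J)\cap V(J'))\setminus f|$.

A *coloured link* is the link of a vertex $a\in V(F)$, coloured by a $P$-colouring $\psi$ of $F-a$.

**Lemma 5.1.** *(a) For each $\eta>0$ there is $\varepsilon>0$ with the following property. Let $\Gamma$ be $F$-free with at least $(\pi-\varepsilon)\binom nk$ edges. Repeatedly delete a vertex of degree less than $(\pi-\varepsilon_0)\binom{n'-1}{k-1}$, where $n'$ is the current number of vertices. The process stops within $\eta n$ steps and leaves a $P$-colourable graph.*

*(b) Each type $\alpha\notin P$ has a configuration in which $f$ meets every other edge in at most one vertex. In particular, $\ell\ge2$.*

*(c) There is $\eta_0>0$ with the following property. Let $\sigma$ be $\eta_0$-balanced, and let $L$ be a $(k-1)$-graph on $V\setminus\{v\}$ with $|L|\ge(\pi-\varepsilon_0)n_1$. If $L$ has no colour-preserving copy of a coloured link, then $L\subseteq L_i^\sigma$ for some $i$.*

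*Proof.* (a) The final graph is $P$-colourable or has bounded order. Hence
$$|\Gamma|\le\pi\tbinom{n'}k+(\pi-\varepsilon_0)\big(\tbinom nk-\tbinom{n'}k\big)+o(n^k),$$
which forces $n'\ge(1-\eta)n$.

(b) Take an $o(1)$-balanced $\sigma$ and a $k$-set $e$ of type $\alpha$. Delete from $E_\sigma$ all edges meeting $e$ in at least two vertices, and add $e$. Suppose the result is $F$-free. By degree-stability it lies in some $E_{\sigma'}$. By density, $\sigma'$ is $o(1)$-balanced, so $d_u(\sigma,\sigma')=o(1)$ for all $u$. Lemma 2.2 gives $E_{\sigma'}=E_\sigma$, a contradiction.

So there is a copy of $F$. It uses $e$ and gives the required configuration. In this configuration a single edge has $\varphi\ge k-1-\rho>0$, so its order is at least $2$.

(c) Replace the link of $v$ in $E_\sigma$ by $L$. The result is $F$-free, so it lies in some $E_{\sigma'}$. For small $\varepsilon_0$ and $\eta_0$, density again gives $d_u(\sigma,\sigma')<\delta_0$ for all $u\ne v$. By Lemma 2.2 we may assume $\sigma'=\sigma$ away from $v$. Then $L\subseteq L^\sigma_{\sigma'(v)}$. ∎

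We use two standard theorems about a fixed $j$-graph $H$, where $j\ge2$.

**Containers** [ST, Theorem 9.2; see also Corollary 3.6]. Suppose $|H|\ge2$. For each $\varepsilon>0$ there is $C$ with the following property. Fix any collection of copies of $H$ on $[n]$, and let $n^{-1/m_j(H)}\le q\le1/C$. Every $j$-graph $L$ containing at most $q^{|H|}n^{v(H)}$ of these copies lies in a container with at most $\varepsilon n^{v(H)}$ of them. The container is determined by a sequence of at most $C$ subsets of $L$, of total size at most $Cqn^j$.

**Removal** (Gowers; Nagle, Rödl, Schacht and Skokan; see [Tao] for the partite form). Suppose $H$ and $[n]$ are vertex-coloured. For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If a $j$-graph has at most $\varepsilon'n^{v(H)}$ colour-preserving copies of $H$, then deleting at most $\varepsilon n^j$ edges destroys them all.

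**Lemma 5.2.** *Let $\mathcal H$ be a finite family of nonempty vertex-coloured $j$-graphs without isolated vertices, each of which is a single edge or has $m_j\le1/\rho$. Suppose $j\geq 2$ and $j>\rho$. For each $\varepsilon>0$ there are $\xi,c,C>0$ with the following property.*

*Fix a colouring of $V$ and a family $\mathcal B$ of at most $e^{cpn^j}$ $j$-graphs, and let $T\ge C$. With probability at least $1-e^{-cpn^j}$, the following holds for every $L\subseteq G^{(j)}(n,p)$. If $L$ has fewer than $\xi n^{v(H)}p^{|H|}$ colour-preserving embeddings of each $H\in\mathcal H$, then there is a $j$-graph $L'$ with no such embeddings and with*
$$|L\cap B|\le p|L'\cap B|+\varepsilon pn^j\qquad\text{for all }B\in\mathcal B.$$

*Proof.* Apply the container theorem to each $H$ with $q=\theta p$, for a small constant $\theta$. For a one-edge $H$, simply record the few edges of $L$ of its type. Intersecting the containers gives $L^+\supseteq L$. By removal, deleting at most $\varepsilon n^j/3$ edges from $L^+$ gives a graph $L'$ with no colour-preserving copies.

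The container $L^+$ is determined by a set $W\subseteq L$ of size $O(\theta pn^j)$, together with one of $e^{O(|W|+1)}$ further choices. Fix these data and $B$. The probability that $W\subseteq G^{(j)}(n,p)$ and
$$|(G^{(j)}(n,p)\setminus W)\cap L^+\cap B|>p|L^+\cap B|+\varepsilon pn^j/3$$
is at most $p^{|W|}e^{-\Omega(\varepsilon^2pn^j)}$. The sum of $p^{|W|}$ over all data is $\exp(O(\theta\log(1/\theta))pn^j)$. Take $\theta$ small, and then $\xi$ and $c$ small. ∎

**Corollary 5.3.** *For each $\beta>0$, if $T$ is large, then whp every largest $F$-free $\Gamma\subseteq G$ satisfies $|\Gamma\setminus E_\sigma|\le\beta N$ for some $\sigma$.*

*Proof.* Apply Lemma 5.2 to the uncoloured $F$. Let $\mathcal B$ consist of $\binom Vk$ and the complements of all the $E_\sigma$. Since $|\Gamma|\ge b(G)=(\pi+o(1))N$, Lemma 5.1(a) applies to $L'$. ∎

**Lemma 5.4.** *There is $\eta_1>0$ such that for each $\gamma>0$ there is $\xi>0$ for which the following holds whp when $T$ is large. Let $\sigma$ be $\eta_1$-balanced, and let $\operatorname{disc}_\sigma(v)\le\varepsilon_0D/10$. Suppose $L\subseteq G(v)$ satisfies*
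$$|L|\ge(\pi-\varepsilon_0/2)D\qquad\text{and}\qquad|L\setminus L_i^\sigma|\ge\gamma D/2\ \text{ for all }i.$$
*Then $L$ has at least $\xi n^{v(H)}p^{|H|}$ colour-preserving embeddings of some coloured link $H$.*

*Proof.* Suppose first that two edges of $F$ share at least two vertices. Then $\rho\le k-2$, so $pn^{k-1}\ge Tn$. Links of $F$ with at least two edges satisfy $m_{k-1}\le m_k(F)$. Apply Lemma 5.2 to $G(v)$ and the coloured links. Let $\mathcal B$ consist of the complete $(k-1)$-graph and the complements of the $L_i^\sigma$. The failure probability permits a union bound over all $v$ and $\sigma$. If $L$ had too few embeddings, the resulting $L'$ would contradict Lemma 5.1(c).

Otherwise every link of $F$ is a matching. Let $\mathcal T$ be the set of types occurring at least $\gamma_1D$ times in $L$, where $\gamma_1$ is small. Then $x(\mathcal T)\ge\pi-0.7\varepsilon_0$, and $\mathcal T$ lies in no $P_i$. Apply Lemma 5.1(c) to the family of all $(k-1)$-subsets of $V\setminus\{v\}$ with types in $\mathcal T$. It gives a coloured link $H$ all of whose edges have types in $\mathcal T$. Whp all pair-degrees in $G$ are $o(D)$. Choosing disjoint edges greedily then gives at least $(\gamma_1D/2)^{|H|}$ embeddings. ∎

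## 6. The upper bound in Theorem 1

First suppose $p\ge1-\varepsilon_1$, where $\varepsilon_1$ is a small constant. Whp $G$ has minimum degree at least $(1-2\varepsilon_1)n_1$. Apply Lemma 5.1(a) to a largest $F$-free $\Gamma\subseteq G$, and extend the resulting colouring arbitrarily to a colouring $\sigma$ of $V$. By density, $\sigma$ is as nearly balanced as we wish if $\varepsilon_1$ is small enough. So each deleted vertex, at the time of its deletion, had more edges in $G\cap E_\sigma$ than in $\Gamma$. Since $\Gamma$ is largest, no vertex was deleted, and $\Gamma$ is $P$-colourable.

For the rest of this section assume that
$$p\le1-\varepsilon_1,\qquad T\ge C,\qquad\text{and, if }\ell<\infty,\quad\kappa T^\ell\ge(1+\varepsilon)(k-\rho)\log n,\tag{6.1}$$
where $C$ is sufficiently large.

### 6.1. Vertices with wrong links

**Proposition 6.1.** *For all $A,\gamma>0$ there is $\beta>0$ such that whp the following holds. Let $\Gamma\subseteq G$, let $\sigma$ be a colouring, and put $M=(G\cap E_\sigma)\setminus\Gamma$. Let $X\subseteq V$ have size $t\in[1,\beta n]$. Suppose $\operatorname{def}(\sigma),|M|\le AtD$, and every $v\in X$ satisfies*
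$$|\Gamma(v)|\ge(\pi-\varepsilon_0/4)D\qquad\text{and}\qquad|\Gamma(v)\setminus L_i^\sigma|\ge\gamma D\ \text{ for all }i.$$
*Then $\Gamma$ contains $F$.*

*Proof.* Fix $X$ and $a\in V(F)$. Take $a$ and its neighbours as roots, and let $F_1=F-a$. Let $\Psi$ be the sum of $w(Y,Y')$ over pairs of seeds that map $a$ into $X$ and map the edges through $a$ into $G$. The expected number of such seeds is $\mu_0\sim tn^{v(H)}p^{|H|}$, where $H$ is the link of $a$.

To bound $\mathbb E\Psi/\mu_0^2$, sum over the overlap $J\subseteq F$ of two random embeddings. This overlap contains an edge avoiding $a$.

* If $a\notin V(J)$, the contribution is $O(n^{-|V(J)|}p^{-|J|})=O(1/N)$, by (5.1).
* If $a\in V(J)$, then $|J|\ge2$. The contribution is $O(t^{-1}n^{1-|V(J)|}p^{-|J|})=O(1/(tDT))$.

Therefore
$$\mathbb E\Psi=O(\beta+1/T)\,\mu_0^2/(tD).$$

Apply Lemma 4.5 with $Z=2$, and recall that $D\gg\log n$. Whp, for every $X$ there is a set $M_0$ of at most $\varepsilon'tD$ edges whose deletion leaves $\Psi\le2\mathbb E\Psi$ for every $a$. Here $\varepsilon'$ is a small constant depending on $\gamma$.

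Now take $\Gamma,\sigma,X$ as in the statement. By Lemma 2.1, $\sigma$ is $\eta_1$-balanced. Let $W$ consist of the edges of $\Gamma\setminus M_0$ that meet $X$, so that $|W|\le2tD$. By Lemma 4.2 and the choice of $\varepsilon'$, Lemma 5.4 applies to the link $W(v)$ for at least half of the $v\in X$.

So, for some $(a,\psi)$, the set $\mathcal Y$ of seeds given by colour-preserving embeddings in these links has size at least $c(\gamma)\mu_0$. Hence
$$w(\mathcal Y)=O_\gamma(\beta+1/T)/(tD).$$

The set $\mathcal Y$ is determined by $X$, the chosen subset of $X$, the graph $W$, the colours on $V(W)$, and $(a,\psi)$. For given $t$, the sum of $p^{|W|}$ over these data is $e^{O(tD)}$. Apply Lemma 4.4 with $m=C'tD$, where $C'=C'(A)$ is large. Its hypothesis holds when $\beta$ is small and $T$ is large. By a union bound, whp $(\sigma,M)$ does not stop $\mathcal Y$. The resulting copy of $F$ lies in $\Gamma$. ∎

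### 6.2. Wrong edges of low degree

**Proposition 6.2.** *For each $A$ there is $\gamma>0$ such that whp the following holds. Let $\sigma$ be a colouring, and let $Q\subseteq G\setminus E_\sigma$ be nonempty with maximum degree at most $\gamma D$. If $\operatorname{def}(\sigma),|M|\le A|Q|$, then $Q\cup((G\cap E_\sigma)\setminus M)$ contains $F$.*

*Proof.* After increasing $A$, we may assume that all edges of $Q$ have the same type $\alpha$. Order the vertices of each edge by colour. Put $q=|Q|$, so that $q\le\gamma N$.

We choose constants in the following order: $B$ large, $C_1$ large, $\delta_1$ small, $\gamma'$ small, and finally $\gamma$ small and $C$ large.

Put $D_i=n^{k-i}p$. Let $\Delta_i(\mathcal A)$ be the maximum degree of an $i$-set in a $k$-graph $\mathcal A$, with $\Delta_0(\mathcal A)=|\mathcal A|$. For a configuration $(f,\psi)$ and a nonempty $J\subseteq F\setminus\{f\}$, put $i(J)=|V(J)\cap f|$. By (5.1),
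$$\Phi_J:=n^{|V(J)\setminus f|}p^{|J|}=n^{\varphi(J)}T^{|J|}\ge D_{i(J)}T^{|J|-1}.\tag{6.2}$$

For ordered $k$-sets $e,e'$, let $\iota,\iota'$ be independent uniform injections $V(F)\to V$ that send $f$ to $e$ and to $e'$ respectively. Define
$$\omega_J(e,e')=\Phi_J^{-1}\Pr\big(|e'\cap\iota(V(F))|\ge i(J)\big).$$
This does not depend on the orderings, and $\omega_J(e,e)=1/\Phi_J$. Moreover,
$$p^{-|J|}\Pr\big(\iota'(J)\subseteq\iota(F)\big)=O(\omega_J(e,e')),\qquad\sum_{e'\in\mathcal A}\omega_J(e,e')=O\big(\Delta_{i(J)}(\mathcal A)/\Phi_J\big).\tag{6.3}$$
In Cases 1 and 2 the root set is $f$, and $F_1=F\setminus\{f\}$. Seeds are then ordered $k$-sets, and $w(e,e')=O(\sum_J\omega_J(e,e'))$.

For $2\le i<k$, call an $i$-set *crowded* if its degree in $Q$ exceeds $\gamma'D_i+B\log n$.

**Case 1: at least half the edges of $Q$ contain a crowded set.**

Then $q\ge B\log n$. Let $\mathcal A$ consist of all $k$-sets that contain a crowded set. There are at most $2^kq/(B\log n)$ crowded sets, and $p|\mathcal A|\le2^kq/\gamma'$. For given $q$ and large $B$, there are at most $e^{q/100}$ possibilities for $\mathcal A$.

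Use the configuration from Lemma 5.1(b). If $|J|=1$, then $i(J)\le1$, so $\sum_{e,e'\in Q}\omega_J(e,e')=O(\gamma q)$. For the other $J$, fix $\mathcal A$ and put
$$\Psi=\sum_{e,e'\in G\cap\mathcal A}\ \sum_{|J|\ge2}\omega_J(e,e').$$
By (6.2) and (6.3), $\mathbb E\Psi=O(p|\mathcal A|/T)$. Apply Lemma 4.5 with $Z=2$ and $j=\lfloor q/8\rfloor$, simultaneously for all $q$ and $\mathcal A$. Whp it leaves a set $Q_1\subseteq Q\cap\mathcal A$ with $|Q_1|\ge q/4$ and
$$w(Q_1)=O\big(\gamma+1/(\gamma'T)\big)/q.$$

For given $q$, the sum of $p^{|Q_1|}$ over all $\mathcal A$, all $Q_1\subseteq\mathcal A$ and all orderings is $e^{O(q/\gamma')}$. Apply Lemma 4.4 with $W=Q_1$ and with $m$ a large constant multiple of $q/\gamma'$. A union bound gives the required copy of $F$.

In the remaining cases, let $Q_1$ consist of the edges of $Q$ that contain no crowded set. Then $|Q_1|\ge q/2$, and
$$\Delta_i(Q_1)\le\gamma'D_i+B\log n\qquad(0\le i\le k).\tag{6.4}$$

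**Case 2: some configuration of type $\alpha$ has $\Phi_J\ge C_1\log n$ for all $J$.**

Put $q'=\lceil q/\log n\rceil$. If $q'>1$, then $q'\log n\le2q$. Average over the $q'$-subsets of $Q_1$, using (6.2)–(6.4). This gives $Q'\subseteq Q_1$ of size $q'$ with
$$w(Q')=O(\gamma'+B/C_1)/(q'\log n).$$
Apply Lemma 4.4 with $W=\emptyset$ and $m=(A+k+1)q'\log n$. There are at most $n^{kq'}$ choices of $Q'$ with its orderings, so a union bound finishes this case.

**Case 3: neither of the above.**

A configuration of order $\ell(\alpha)$ has $\Phi_J\ge\min\{n^{\Omega(1)},T^{\ell(\alpha)}\}$ for all $J$. By (6.1), we must therefore have
$$\ell(\alpha)=\ell<\infty\qquad\text{and}\qquad T^\ell<C_1\log n.$$
In particular, $p=o(1)$. From now on, *configurations* have type $\alpha$ and order $\ell$, and *blocks* have exactly $\ell$ edges. Implied constants may depend on $C_1$. Every $\Phi_J$ is now at least $T^\ell=\Theta(\log n)$.

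If $k-i>\rho$, then $D_i\ge n^{\Omega(1)}$. Otherwise $D_i\le T=O(\sqrt{\log n})$, because $\ell\ge2$. In the latter case whp $\Delta_i(G)=O(\log n/\log\log n)$. So (6.4) improves to
$$\Delta_i(Q_1)\le2\gamma'D_i+o(\log n).$$
Let $\omega$ be the sum of $\omega_J$ over all configurations and all $J$. Then $\sum_{e'\in Q_1}\omega(e,e')=O(\gamma')$ for every $e$.

Put $q'=\lceil Aq/(\delta_1\log n)\rceil$ and $m=q'\log n$. Then $\operatorname{def}(\sigma),|M|\le\delta_1m$, and $m/N$ is small because $\gamma$ is small. By averaging, some $Q'\subseteq Q_1$ of size $q'$ satisfies
$$\sum_{e\ne e'\in Q'}\omega(e,e')\le\gamma''q'/\log n,\qquad\text{where }\gamma''=O(A\gamma'/\delta_1).\tag{6.5}$$
We can make $\gamma''$ as small as we wish through the choice of $\gamma'$.

*Step 1: controlling overlaps.* Fix $Q'$ satisfying (6.5), and fix a configuration with $b$ blocks. Let $F_0$ be the union of $\{f\}$ and these blocks. Take $V(F_0)$ as the root set, and let $F_1=F\setminus F_0$.

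Let $\Psi$ be the sum of $w(Y,Y')$ over pairs of seeds that map $f$ to a member of $Q'$ and map the blocks into $G$. The expected number of such seeds is $\mu_0\sim q'T^{b\ell}$. Every $J\not\subseteq F_0$ has $\Phi_J\ge T^{\ell+1}$, since either $\varphi(J)>0$ or $|J|>\ell$. So (6.3) and (6.5) give
$$\frac{\mathbb E\Psi}{\mu_0^2}=O\Big(\frac1{q'T^{\ell+1}}+\frac{\gamma''}{q'\log n}\Big)=O(\gamma''/m).$$

There are at most $e^{km}$ choices of $Q'$. Apply Lemma 4.5 with a large constant $Z=Z(\delta_1)$. Whp, for each $Q'$ there is a set $M_0$ of at most $\delta_1m$ edges whose deletion leaves
$$\Psi=O(Z\gamma'')\mu_0^2/m\tag{6.6}$$
for every configuration.

*Step 2: finding blocks.* Consider colour-preserving copies of blocks in $G\setminus(M\cup M_0)$ that are rooted at members of $Q'$. Put $z=\lceil\delta_1\log n\rceil$. Choose a maximal edge-disjoint family $\mathcal W$ of such copies, with at most $z$ copies for each root and shape.

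Call $e\in Q'$ *full* if, for some configuration, each of its block shapes has $z$ copies at $e$ in $\mathcal W$. We claim that whp at least $\delta_1q'$ members of $Q'$ are full.

If $e$ is not full, then the shapes with fewer than $z$ copies at $e$ form a transversal $\mathcal H_e$. By maximality, every colour-preserving copy in $G$ at $e$ with shape in $\mathcal H_e$ meets $M\cup M_0\cup\bigcup\mathcal W$. This set has size $O(\delta_1m)$.

Fix $Q'$, a set of at least $(1-\delta_1)q'$ of its members, and transversals $\mathcal H_e$ for those members. Put $\mathcal H_e=\emptyset$ for the others. For each $e\in Q'$, take one bundle for each uncoloured rooted isomorphism class of blocks. Call a copy proper when its coloured shape lies in $\mathcal H_e$. In Lemma 4.3, with $s=1$ and $p_1=p$, we have
$$\mu=\Theta(q'T^\ell),\qquad\mu_*\ge(1-\delta_1-o(1))\kappa T^\ell q'.$$

Two distinct overlapping copies at the same root meet in a proper part of a block, on which $\varphi>0$. Together with (6.3) and (6.5), this gives
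$$\Delta=O(T^{2\ell})\big(q'n^{-\Omega(1)}+\gamma''q'/\log n\big)=O(\gamma'')\mu .$$
So Lemma 4.3 applies with any prescribed small error $\varepsilon'$, provided $\delta_1$ and $\gamma''$ are small.

Conditioning on $Q'\subseteq G$ only adds copies, and changes deficits by at most $q'=o(\mu)$. Since $N=n^{k-\rho+o(1)}$, (6.1) bounds the total failure probability for given $q'$ by
$$(O(N))^{q'}\exp(-\mu_*+\varepsilon'\mu)\le n^{-\Omega(\varepsilon q')}.$$
Summing over $q'$ proves the claim.

*Step 3: completing a copy.* Whp, for every ordered $k$-set $e$ and every $u\notin e$, at most $k+1$ edge-disjoint block copies rooted at $e$ contain $u$. Indeed, the expected number of violations is $O(n^{k+1}(\log n/n)^{k+2})$.

Choose a configuration that witnesses fullness for $\Omega(\delta_1q')$ roots. At each such root there are at least $z^b/2$ ways to choose its blocks from $\mathcal W$ so that they are vertex-disjoint outside the root. This gives a set $\mathcal Y$ of at least $c(\delta_1)\mu_0$ correctly coloured seeds. By (6.6),
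$$w(\mathcal Y)=O_{\delta_1}(\gamma'')/m.$$

The set $\mathcal Y$ is determined by $Q'$, the configuration, and the coloured family $\mathcal W$. Put $W=\bigcup\mathcal W$. Since the copies in $\mathcal W$ are edge-disjoint, the sum of $p^{|W|}$ over these data is at most $e^{km}\exp(O(q'T^\ell))=e^{O(m)}$.

Apply Lemma 4.4 with a large constant multiple of $m$. This is allowed when $\gamma''$ is small. By a union bound, whp $(\sigma,M)$ does not stop $\mathcal Y$. This gives the required copy of $F$. ∎

### 6.3. Completing the upper bound

Put $\zeta=\varepsilon_0/100$ and $A=4/\zeta$. Take $\gamma$ from Proposition 6.2, and then a sufficiently small $\beta$ for Proposition 6.1 and Lemma 4.2.

Whp all degrees are at most $2D$. By Chernoff's inequality and a union bound, whp every $X$ with $|X|\le\beta n$ also has the following property: at most $\zeta|X|D/k$ edges contain two or more vertices of $X$.

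Let $\Gamma$ be a largest $F$-free subgraph of $G$. Choose $\sigma$ to maximise $|\Gamma\cap E_\sigma|$. Put $Q=\Gamma\setminus E_\sigma$ and $M=(G\cap E_\sigma)\setminus\Gamma$. Since $|\Gamma|\ge b(G)$,
$$|Q|-|M|\ge\operatorname{def}(\sigma)\ge0.\tag{6.7}$$

Suppose $Q\ne\emptyset$. Let $X$ be the set of vertices of degree greater than $\gamma D$ in $Q$, and put $t=|X|$. By Corollary 5.3 we may assume $|Q|\le\beta\gamma N$, so $t\le\beta n$. Let $Q_0$ consist of the edges of $Q$ that avoid $X$.

If $|Q_0|\ge\zeta|Q|$, then Proposition 6.2, applied to $Q_0$, finds $F$ in $\Gamma$. So $|Q_0|<\zeta|Q|$, and hence $|Q|\le4tD$. Lemma 4.2 gives
$$\sum_{v\in X}\deg_{G\cap E_\sigma}(v)\ge(\pi-\zeta)tD.$$
By (6.7),
$$0\le|Q|-|M|\le|Q_0|+\sum_{v\in X}\big(\deg_\Gamma(v)-\deg_{G\cap E_\sigma}(v)\big)+\zeta tD.$$
Thus $\sum_{v\in X}\deg_\Gamma(v)\ge(\pi-6\zeta)tD$. It follows that at least $\zeta t$ vertices of $X$ have degree at least $(\pi-\varepsilon_0/4)D$ in $\Gamma$.

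Recolouring one of these vertices $v$ cannot increase $|\Gamma\cap E_\sigma|$. Hence $|\Gamma(v)\setminus L_i^\sigma|\ge\deg_Q(v)\ge\gamma D$ for all $i$. Proposition 6.1, applied to these vertices, finds $F$ in $\Gamma$. This contradiction shows that $Q=\emptyset$. ∎

## 7. The lower bound in Theorem 1

We show that whp $G$ has an $F$-free subgraph with more than $b(G)$ edges.

Suppose first that $D\to\infty$ and $T\le c_0$, for a small constant $c_0$. Let $F'\subseteq F$ attain $\rho$. The expected number of copies of $F'$ is $O(TN)$. Whp there are at most $(1-\pi)N/2$ of them. To see this, pass to subsequences and use Markov's inequality if $T\to0$, or Chebyshev's inequality and (5.1) if $T=\Omega(1)$. Deleting an edge from each copy leaves more than $b(G)=(\pi+o(1))N$ edges. This completes part (ii).

It remains to treat
$$\ell<\infty,\qquad T\ge c_0,\qquad\kappa T^\ell\le(1-\varepsilon)(k-\rho)\log n .$$
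Here $p\le n^{-\Omega(1)}$ and $D\ge n^{\Omega(1)}$. Fix an optimal colouring $\sigma_\Gamma$ for every $k$-graph $\Gamma$. Call $u$ *frozen* if $d_u(\sigma,\sigma')<\delta_0$ for all $\sigma,\sigma'$ of deficit at most $\log^2n$. The next lemma is an analogue, for patterns, of the core theorem of [HSZ].

**Lemma 7.1.** *Whp all but $n^{1-\Omega(1)}$ vertices are frozen.*

*Proof.* Fix $u$ and put $K=\log^6n$. Let $R$ contain each $k$-set through $u$ independently with probability $K/n_1$. Put $G^+=G\cup R$ and $Y=b(G^+)-b(G)$.

Given $G^+$, each of its edges through $u$ is absent from $G$ with probability at most $K/D$. So $\mathbb EY$ is at most $K/D$ times the expected degree of $u$ in $G^+\cap E_\sigma$, where $\sigma$ is a uniformly random optimal colouring of $G^+$. With $G$ in place of $G^+$, symmetry shows that this expected degree is
$$k\,\mathbb Eb(G)/n=(\pi\pm n^{-\Omega(1)})D.$$
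The $\chi^2$-divergence between the two laws is $O(K^2/D)$. By Cauchy–Schwarz,
$$\mathbb EY\le\pi K+n^{-\Omega(1)}.$$

For a lower bound, fix $G$ satisfying Lemma 2.1(b). For any $\sigma$ of deficit at most $\log^2n$,
$$Y\ge|R\cap E_{\sigma_G}|+\big(|R\cap E_\sigma|-|R\cap E_{\sigma_G}|-\log^2n\big)_+-|R\cap G|.$$
If $u$ is not frozen, we can choose $\sigma$ with $d_u(\sigma,\sigma_G)\ge\delta_0/2$. Then $|R\cap E_\sigma|-|R\cap E_{\sigma_G}|$ has mean $o(1)$ and variance $\Theta(K)$. By the central limit theorem, the middle term has expectation at least $1/3$. Averaging over $G$ gives
$$\mathbb EY\ge\pi K+\tfrac13\Pr(u\text{ is not frozen})-n^{-\Omega(1)}.$$
Compare the two bounds and apply Markov's inequality. ∎

Choose a type $\alpha$ and a transversal attaining $\kappa$. Add to the transversal all shapes of blocks with fewer than $\ell$ edges from configurations of type $\alpha$, and call the result $\mathcal H$. Every configuration of type $\alpha$ has a block with shape in $\mathcal H$.

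A *flag at $e\in G$* consists of $e$ together with a copy in $G$, rooted at some ordering of $e$, of an uncoloured member of $\mathcal H$. Let $\Lambda_G(e)$ be the union of $\{e\}$ and all flags at $e$. Call two edges *neighbours* if they have flags that share an edge.

Conditioned on $e\in G$, the expected number of flags at $e$ is $O(\log n)$. By (5.1), the expected number of pairs of flags sharing an edge is $O(N\log^2n)$. The expected number of pairs sharing a vertex is $O(N^2\log^2n/n)$. By the last estimate, Lemma 7.1 and Cauchy–Schwarz, whp only $o(N)$ flags contain an unfrozen vertex.

Hence whp all but $o(N)$ edges $e\in G$ are *good*, meaning that:

* $|\Lambda_G(e)|\le\log^{3/2}n$;
* every vertex of $\Lambda_G(e)$ is frozen;
* $e$ has at most $\log^3n$ neighbours.

A union bound over colourings shows that whp $\Omega(N)$ edges have $\sigma_G$-type $\alpha$. Call $G$ *typical* if it has all these properties and satisfies the conclusions of Lemmas 2.1(b) and 7.1. Let $\mathcal B$ be the set of typical $G$ that have no $F$-free subgraph with more than $b(G)$ edges. We must show that $\Pr(\mathcal B)=o(1)$.

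Take $G\in\mathcal B$ and a good edge $e$ of $\sigma_G$-type $\alpha$, ordered by colour. Take a maximal edge-disjoint family of copies in $G$, rooted at $e$, whose shape under $\sigma_G$ lies in $\mathcal H$. Let $W$ be its union, and map $(G,e)$ to $G'=G\setminus W$.

**Claim 1.** *A given $G'$ arises from at most $\log^3n+1$ different edges $e$.*

Suppose $(G_1,e_1)$ and $(G_2,e_2)$ both map to $G'$. Suppose also that $e_2$ is neither $e_1$ nor a neighbour of $e_1$ in $G_1$. Then $e_2\in G'\subseteq G_1$, and every flag at $e_2$ in $G_1$ lies in $G'\subseteq G_2$.

The colouring $\sigma_{G_1}$ has deficit at most $2\log^{3/2}n$ in $G_2$. By Lemma 2.2, composing it with an automorphism of $P$ gives an optimal colouring $\sigma$ of $G_1$ that agrees with $\sigma_{G_2}$ on the vertices of $\Lambda_{G_2}(e_2)$. So $e_2$ has $\sigma$-type $\alpha$. By maximality of the family deleted from $G_2$, no copy in $G_1$ rooted at $e_2$ has $\sigma$-shape in $\mathcal H$.

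Thus $(G_1\cap E_\sigma)\cup\{e_2\}$ is $F$-free and has $b(G_1)+1$ edges. This contradicts $G_1\in\mathcal B$ and proves the claim.

**Claim 2.** *For given $G'$ and ordered $e$, the sum of $\Pr(G)/\Pr(G')$ over the preimages $G$ is at most $N^{1-\varepsilon+o(1)}$.*

The colouring $\sigma_{G'}$ has deficit at most $\log^{3/2}n$ in $G$. So, for some automorphism $g$ of $P$, the colouring $g\circ\sigma_{G'}$ is $o(1)$-balanced and agrees with $\sigma_G$ on the vertices of $\Lambda_G(e)$. Therefore $W$ is a disjoint union of copies at $e$ whose shapes under $g\circ\sigma_{G'}$ lie in $\mathcal H$. It follows that
$$\sum_W\Big(\frac p{1-p}\Big)^{|W|}\le r!\exp\big((1+o(1))\kappa T^\ell+O(1+T^{\ell-1})\big)\le N^{1-\varepsilon+o(1)},$$
as claimed.

Finally, sum $\Pr(G)$ over all pairs $(G,e)$. The two claims give
$$\Omega(N)\Pr(\mathcal B)\le k!\,(\log^3n+1)\,N^{1-\varepsilon+o(1)}.$$
So $\Pr(\mathcal B)=o(1)$, and Theorem 1 is proved. ∎

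**Conjecture 13.1 of [DK2].** Let $H$ be a nonbipartite edge-critical graph. Let $\mathcal G_H$ be the property that every edge is a critical edge of some copy of $H$. The conjecture says that the threshold in Theorem 1 is at most a constant times the threshold for $\mathcal G_H$.

Suppose $\ell<\infty$. Repeat the last argument with colours ignored, taking $\mathcal H$ to consist of all blocks with at most $\ell$ edges. It shows that, when $T^\ell=c\log n$ with $c$ small, whp some edge has no flag. So $\mathcal G_H$ fails at that density, and the conjecture holds.

Suppose $\ell=\infty$. Then some critical edge has $\varphi(J)>0$ for all nonempty $J$. Janson's inequality shows that $\mathcal G_H$ holds whp for all $p\ge n^{-\rho-c}$, for some $c>0$. So the conjecture fails by a power of $n$.

## References

[ABL] I. Araujo, J. Balogh, H. Luo, *On the maximum $F_5$-free subhypergraphs of a random hypergraph*, arXiv:2203.02826.

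[BBHL] J. Balogh, J. Butterfield, P. Hu, J. Lenz, *Mantel's theorem for random hypergraphs*, arXiv:1310.1501.

[BL] W. Bednorz, R. Latała, *On the boundedness of Bernoulli processes*, Ann. of Math. 180 (2014); arXiv:1305.4292.

[BPS] G. Brightwell, K. Panagiotou, A. Steger, *Extremal subgraphs of random graphs*, Random Structures Algorithms 41 (2012).

[BSS] L. Babai, M. Simonovits, J. Spencer, *Extremal subgraphs of random graphs*, J. Graph Theory 14 (1990).

[CG] D. Conlon, W. T. Gowers, *Combinatorial theorems in sparse random sets*, Ann. of Math. 184 (2016).

[DEZ] J. Ding, R. Eldan, A. Zhai, *On multiple peaks and moderate deviations for the supremum of a Gaussian field*, Ann. Probab. 43 (2015).

[DK1] B. DeMarco, J. Kahn, *Mantel's theorem for random graphs*, arXiv:1206.1016.

[DK2] B. DeMarco, J. Kahn, *Turán's theorem for random graphs*, arXiv preprint (2015).

[ES] P. Erdős, M. Simonovits, *On a valence problem in extremal graph theory*, Discrete Math. 5 (1973).

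[GLQSY] R. Gu, X. Li, Z. Qin, Y. Shi, K. Yang, *An extension of Mantel's theorem to random 4-uniform hypergraphs*, arXiv:1411.3504.

[H] I. Hoshen, *Random Turán theorem for the Fano plane*, arXiv:2607.28071.

[HLZ] J. Hou, X. Liu, H. Zhao, *A criterion for Andrásfai–Erdős–Sós type theorems and applications*, arXiv:2401.17219.

[HS] I. Hoshen, W. Samotij, *Simonovits's theorem in random graphs*, arXiv:2308.13455.

[HSZ] I. Hoshen, W. Samotij, M. Zhukovskii, *Stability of large cuts in random graphs*, arXiv:2402.14620.

[LMR] X. Liu, D. Mubayi, C. Reiher, *A unified approach to hypergraph stability*, J. Combin. Theory Ser. B 158 (2023).

[RR] V. Rödl, A. Ruciński, *Threshold functions for Ramsey properties*, J. Amer. Math. Soc. 8 (1995).

[Sam] W. Samotij, *Stability results for random discrete structures*, Random Structures Algorithms 44 (2014).

[Sch] M. Schacht, *Extremal results for random discrete structures*, Ann. of Math. 184 (2016).

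[ST] D. Saxton, A. Thomason, *Hypergraph containers*, Invent. Math. 201 (2015), 925–992.

[Tao] T. Tao, *A variant of the hypergraph removal lemma*, J. Combin. Theory Ser. A 113 (2006).
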